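# Modified scattering for the critical NLS with long-range potentials: large data, optimal decay and all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the final state problem for $i\partial_tu=(-\frac12\Delta+V)u+\nu|u|^{2/n}u$ with a long-range potential. For $n\le3$ we remove the smallness assumption from the theorem of Kawamoto and Mizutani, for both signs of $\nu$, and allow the long-range part of $V$ to decay like any negative power. For every $n\ge2$ we solve the problem for rough data under an explicit smallness condition, with the optimal decay exponents for $V$ and no condition at zero velocity. Existence requires no spectral or global dispersive hypothesis, so the attractive Coulomb potential is covered.

## 1. Introduction

Put $p=2/n$, $r=p+2$, $q=2r$ and $\|\cdot\|=\|\cdot\|_{L^2(\mathbb R^n)}$. We write $O(t^{a+})$ for a quantity that is $O(t^{a+\varepsilon})$ as $t\to\infty$ for every $\varepsilon>0$. Consider
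$$i\partial_tu=Hu+F(u),\qquad H=-\tfrac12\Delta+V,\qquad F(u)=\nu|u|^pu,\quad \nu\in\mathbb R.\tag{1}$$
A *solution* is a function in $C(\mathbb R;L^2)\cap L^q_{\rm loc}(\mathbb R;L^r)$ satisfying Duhamel's formula.

**Potentials.** Let $m\in\{2,3,4\}$, $\rho_L>0$ and $\rho_S>1$. We assume $V=V_L+V_S+V_C$ with real terms such that:

- $V_L\in C^m$ and $|\partial^\alpha V_L|\lesssim\langle x\rangle^{-\rho_L-|\alpha|}$ for $|\alpha|\le m$;
- $|V_S|\lesssim\langle x\rangle^{-\rho_S}$;
- $V_C$ has compact support and lies in $L^a$ for some finite $a\ge1$ with $a>n/2$.

**Profiles.** Let $0<\delta<1$, $0\le\kappa\le\frac12$ and $c>0$. A $(\delta,\kappa,c)$-*phase* is a real $C^1$ function $\Psi(t,x)$, defined for large $t$ and of class $C^m$ in $x$, such that
$$\Big|\partial_x^\alpha\Big(\Psi-\frac{|x|^2}{2t}\Big)\Big|\lesssim t^{1-\delta-|\alpha|}\quad(1\le|\alpha|\le m),\qquad \partial_t\Psi+\tfrac12|\nabla\Psi|^2+V_L=0\quad(|x|\ge ct^{1-\kappa}).$$
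Such a phase exists whenever $\delta\le\rho_L-\kappa(\rho_L+m)$ (Lemma 5). For a final datum $W=\widehat{u_+}$ set
$$\mathcal U(t)w=(it)^{-n/2}e^{i\Psi(t,x)}w(x/t),\qquad w_{\rm p}=We^{-i\nu|W|^p\log t},\qquad u_{\rm p}=\mathcal Uw_{\rm p}.$$

### Known results

Kawamoto and Mizutani [KM1] constructed a unique solution with $\|u-u_{\rm p}\|=O(t^{-b})$, $b>n/4$, and the same decay in Strichartz norms. They assume:

- $n\le3$, $m=3$, $\rho_L>n/4$ and $\rho_S>1+n/4$;
- global Strichartz estimates for $e^{-itH}$;
- $W\in H^\gamma$ with $\gamma>n/2$, $\gamma\ge1$, $0\notin\operatorname{supp}W$, and $\|W\|_\infty$ small.

They remark that the optimal conditions should be $\rho_L>0$ and $\rho_S>1$. In [KM2] they removed the Strichartz hypothesis for $n=1$, with small data, $\rho_L>1/2$ and $\rho_S>3/2$. That paper asks whether the support condition can be removed, and whether non-repulsive potentials can be treated for $n=2,3$.

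For $V=0$ the small-data theory is due to [O, GO, HN]. Large data were treated in [KM3] for $n=1$, $\nu>0$, where the case of a long-range potential is posed as a problem. Shen and Wu [SW] then treated both signs for $V=0$, $n\le3$ and $W\in H^\gamma$, $\gamma>n/2$. For $n\ge4$, the results I know on the critical equation concern the Cauchy problem under nonvanishing conditions [HLN, CN].

### New results

For $0\le\theta\le1$ consider the estimate
$$\|e^{-itH}f\|_{L^q([0,T];L^r)}\lesssim T^{\theta/q}\|f\|\qquad(T\ge1).\tag{S$_\theta$}$$
Under our assumptions (S$_1$) always holds. The hypotheses of [KM1] include (S$_0$).

**Theorem 1 (data of any size).** Let $n\le3$ and $n/2<\gamma<\min(2,1+p)$. Let $W\in H^\gamma$ vanish for $|\xi|<4c$, and let $\Psi$ be a $(\delta,0,c)$-phase. Put
$$b_0=\min\{\gamma/2,\ \delta\min(\gamma,1),\ \rho_S-1\}.$$
Suppose that one of the following cases holds, with $\beta>n/4$:

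- (i) $m=2$ and $\beta=b_0$;
- (ii) $m=4$ and $\beta=\min\{\gamma/2,\rho_S-1\}$;
- (iii) $n=1$, $m=3$, $\gamma\le1$ and $\beta=\min\{\gamma/2,\rho_S-\frac34\}$.

Let $u_\sharp=u_{\rm p}$ in case (i). In the other cases let $u_\sharp=\mathcal Uw_\sharp$, with the explicit profile (11). Then:

(a) There is a solution $u$ with $\|u-u_\sharp\|=O(t^{-\beta+})$ and $\|u-u_{\rm p}\|=O(t^{-b_0+})$.

(b) If (S$_\theta$) holds and $\frac n4(1+\theta)<b<\beta$, then $u$ is the only solution with $\|u-u_\sharp\|=O(t^{-b})$.

Case (ii) allows every $\rho_L>0$. In case (iii) the condition $\beta>\frac14$ is automatic, so the whole range $\rho_L>0$, $\rho_S>1$ is covered.

**Corollary 2.** The main theorem of [KM1], including uniqueness and the Strichartz-norm bounds, holds without the smallness assumption on $\|\widehat{u_+}\|_\infty$.

**Theorem 3 (all dimensions $n\ge2$).** Let $n\ge2$, $m=2$ and $W\in H^\gamma\cap L^\infty$ with $0<\gamma\le1$. Let $\Psi$ be a $(\delta,\kappa,c)$-phase, and suppose
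$$\mu:=|\nu|\,\|W\|_\infty^{2/n}<b_*:=\min\Big\{\frac\gamma2,\ \gamma\delta,\ \frac{n\kappa}2,\ (1-\kappa)\rho_S-1\Big\}.$$
Then there is a solution with $\|u-u_{\rm p}\|=O(t^{-b_*+})$.

For every $\rho_L>0$ and $\rho_S>1$, small positive $\kappa$ and $\delta$ give a phase with $b_*>0$. There is no support condition. For example, if $n=3$, $V=Z/|x|$ with $Z\in\mathbb R$, and $\gamma=1$, then $\kappa=\frac29$ and $\delta=\frac13$ give $b_*=\frac13$. For $V=0$ one can take $\Psi=|x|^2/(2t)$ and $b_*=\gamma/2$. To my knowledge this case is also new, both for $n\ge4$ and for the rough data allowed when $n=2,3$.

Thus existence holds in the decay range predicted in [KM1] in every dimension.

**What is not claimed.** Uniqueness is proved only as stated in Theorem 1(b) and Corollary 2. The support condition remains for large data and for $n=1$. For large data and $n=2,3$, the rough part $V_S$ still needs $\rho_S>1+n/4$.

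**Methods and credit.** Theorem 3 rests on a pointwise inequality of the type Cazenave and Haraux [CH] used for the logarithmic NLS. It is combined with a compactness argument, as in [N].

Theorem 1 uses the structure of the linearized equation with frozen coefficients. This equation is nilpotent at zero frequency and has a positive energy at high frequency. The mechanism is due to Banica and Vega [BV] and, for variable profiles with $V=0$, to Shen and Wu [SW]. We encode it in a single quadratic form that tolerates the potential. The other ingredients are a profile transported by the classical flow, a corrector for $V_S$ in one dimension, and an induction on scales that replaces global Strichartz estimates.

## 2. Preliminaries

### The Cauchy problem

The group $e^{-itH}$ satisfies the non-endpoint Strichartz estimates on unit time intervals [Y]. This gives (S$_1$).

Assume (S$_\theta$), let $|I|\le T$ with $T\ge1$, and put $A=T^{\theta/q}$. If $(i\partial_t-H)z=f_1+f_2$ on $I$, duality and the Christ–Kiselev lemma [CK] give
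$$\|z\|_{L^qL^r}\lesssim A\big(\inf_I\|z\|+\|f_1\|_{L^1L^2}\big)+A^2\|f_2\|_{L^{q'}L^{r'}}.\tag{2}$$
Approximation by $L^1L^2$ forcing terms gives
$$\tfrac d{dt}\|z\|^2=2\operatorname{Im}\int(f_1+f_2)\bar z.\tag{3}$$
Hölder's inequality gives
$$\big\||y|^pz\big\|_{L^{q'}L^{r'}}\le|I|^{1/2}\|y\|_{L^qL^r}^p\|z\|_{L^qL^r}.\tag{4}$$
By the usual argument, (1) is globally well posed in $L^2$ and conserves mass, and local Strichartz norms are bounded in terms of the mass; see [KM1, Appendix A].

If $z\in C(I;L^2)$ vanishes near $\operatorname{supp}V_C$, a distributional equation $(i\partial_t+\frac12\Delta-V)z=f\in L^1L^2$ implies Duhamel's formula for $H$. Indeed, elements of $D(H)$ are $H^2$ away from $\operatorname{supp}V_C$, so they are admissible test functions.

**Lemma 4.** A sequence of solutions $u_j$ with bounded masses has a subsequence converging weakly in $L^2$, at every time, to a solution.

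*Proof.* On a bounded time interval, $u_j$ is bounded in $L^qL^r$ and in the Strichartz space $L^{4a/n}L^{2a'}$. Hence $(i\partial_t+\frac12\Delta)u_j=Vu_j+F(u_j)$ is bounded in a sum of dual Strichartz spaces with time exponents less than $2$. The free local smoothing estimate [CS] and [CK] then bound $u_j$ in $L^2_tH^{1/2}_{\rm loc}$.

The equation also gives equicontinuity in time in a negative Sobolev space. So a subsequence converges weakly at every time and strongly in $L^2_{\rm loc}(\mathbb R^{1+n})$, to some $u$. Then $F(u_j)\rightharpoonup F(u)$ in $L^{q'}_{\rm loc}L^{r'}$, and we pass to the limit in Duhamel's formula. ∎

### The phase

The following construction is classical; compare [DG, KM1].

**Lemma 5.** If $\delta\le\rho_L-\kappa(\rho_L+m)$, a $(\delta,\kappa,c)$-phase exists.

*Proof.* Fix $\chi\in C_c^\infty(|x|<1)$ equal to $1$ for $|x|\le\frac12$. Put
$$U(t,x)=V_L(x)\big(1-\chi(x/(ct^{1-\kappa}))\big),\qquad f(t,y)=(\nabla U)(t,ty).$$
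Then $\|f(t)\|_{C_b^{m-1}}\lesssim t^{-1-\delta}$. Solve $\ddot X=-\nabla U(t,X)$ with $X(T_0)=T_0\eta$ and $\dot X(T_0)=\eta$. The function $y=X/t$ satisfies
$$y=\eta-\int_{T_0}^t\Big(1-\frac st\Big)f(s,y(s))\,ds,\qquad \dot X-y=-\frac1t\int_{T_0}^tsf(s,y(s))\,ds.$$
Differentiating in $\eta$ and using Gronwall's inequality, we get $y-\eta=O(T_0^{-\delta})$ and $\dot X-y=O(t^{-\delta})$ in $C_b^{m-1}$.

For large $T_0$, the map $\eta\mapsto y$ is therefore a diffeomorphism for all $t\ge T_0$. The method of characteristics gives a solution of $\partial_t\Psi+\frac12|\nabla\Psi|^2+U=0$ with $\Psi(T_0,x)=|x|^2/(2T_0)$ and $\nabla\Psi(t,X)=\dot X$. Thus $\nabla\Psi(t,t\xi)-\xi=O(t^{-\delta})$ in $C_b^{m-1}$, which is the required bound. ∎

Given a phase, define
$$B(t,\xi)=t^{-1}\big(\nabla\Psi(t,t\xi)-\xi\big),\qquad L=B\cdot\nabla+\tfrac12\operatorname{div}B,\qquad Y(t,\xi)=V_S(t\xi).$$
Then $\|B(t)\|_{C_b^{m-1}}\lesssim t^{-1-\delta}$. For large $t$ and $|x|>ct^{1-\kappa}$, a direct calculation gives
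$$(i\partial_t-H)\mathcal Uw-F(\mathcal Uw)=\mathcal U\mathcal R[w],\qquad \mathcal R[w]=i(\partial_t+L)w+\frac{\Delta w}{2t^2}-Yw-\frac{F(w)}t.\tag{5}$$

### Mollification

If $K$ and $|x|\nabla K$ are integrable and $h$ is Lipschitz, integration by parts gives Friedrichs' estimate
$$\|\nabla[K*,h]f\|+\|[K*,h]\nabla f\|\lesssim\big(\|K\|_1+\||x|\nabla K\|_1\big)\|\nabla h\|_\infty\|f\|.\tag{6}$$

For the exponents $\gamma$ in our theorems, and for bounded $f\in H^\gamma$, we have
$$\|F(f)\|_{H^\gamma}\lesssim\|f\|_\infty^p\|f\|_{H^\gamma},\qquad \|fe^{i\lambda|f|^p}\|_{H^\gamma}\lesssim\big(1+|\lambda|\,\|f\|^p_{H^\gamma\cap L^\infty}\big)^2\|f\|_{H^\gamma}.\tag{7}$$
For $\gamma\le1$ this is composition with a Lipschitz map. For $\max(1,n/2)<\gamma<\min(2,1+p)$ see [HN, Lemma 4] and [KM1, Lemma 2.2 and Appendix B]. In particular, $\|w_{\rm p}\|_{H^\gamma}=O(t^{0+})$.

Fix an even $\varphi\in C_c^\infty(|x|<1)$ with $\varphi\ge0$ and $\int\varphi=1$. Let $P_N$ be convolution with $N^n\varphi(N\cdot)$, where $N\le t^{1/2}$ is a positive power of $t$. If $w$ is uniformly bounded and $\|w\|_{H^\gamma}=O(t^{0+})$, Plancherel's theorem and (7) give
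$$\|P_Nw-w\|+t\|(\partial_tP_N)w\|+t^{-1}\|\Delta P_Nw\|+\|P_NF(w)-F(P_Nw)\|=N^{-\gamma}O(t^{0+}).\tag{8}$$

When mollifying $w_{\rm p}$, take $N=t^{1/2}$ if $\gamma\ge1$ and $N=t^{\min(\delta,1/2)}$ if $\gamma<1$. We have $i\partial_tw_{\rm p}=F(w_{\rm p})/t$ and $\|LP_Nw_{\rm p}\|\lesssim t^{-1-\delta}N^{(1-\gamma)_+}\|w_{\rm p}\|_{H^\gamma}$. Hence $v=P_Nw_{\rm p}$ satisfies
$$t\|\mathcal R[v]+Yv\|+\|v-w_{\rm p}\|=O(t^{-b_1+}),\qquad b_1=\min\{\gamma/2,\delta\min(\gamma,1)\}.\tag{9}$$

## 3. Proof of Theorem 3

Since $n\ge2$, we have $p\le1$. For $u,v\in\mathbb C$ we claim
$$\big|\operatorname{Im}\big[(F(u)-F(v))\overline{(u-v)}\big]\big|\le|\nu|\,|v|^p|u-v|^2.\tag{10}$$
Write $|u|^pu-|v|^pv=|u|^p(u-v)+(|u|^p-|v|^p)v$. The first term contributes nothing to the imaginary part. The second has modulus at most $|v|^p|u-v|$, because $|s^p-1|\le|s-1|$ for $s\ge0$. This proves (10). Its right side contains no higher power of $u-v$, so no dispersive estimate will be needed.

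Let $\sigma_0$ be smooth, with values in $[0,1]$, equal to $0$ for $|\xi|\le2c$ and to $1$ for $|\xi|\ge3c$. With $v$ as in (9), put
$$\sigma=\sigma_0(t^\kappa\xi),\qquad u_{\rm a}=\mathcal U(\sigma v).$$
Then $|\nu|\,|u_{\rm a}|^p\le\mu/t$. Moreover,
$$\mathcal R[\sigma v]=\sigma(\mathcal R[v]+Yv)-Y\sigma v+\Big\{i(\partial_t\sigma+B\cdot\nabla\sigma)v+\frac{2\nabla\sigma\cdot\nabla v+v\Delta\sigma}{2t^2}+\frac{\sigma F(v)-F(\sigma v)}t\Big\}.$$
The expression in braces is supported in $|\xi|\le3ct^{-\kappa}$. Since $|\nabla v|\lesssim t^{1/2}$ and $\kappa\le\frac12$, it is pointwise $O(t^{-1}+t^{-1-\delta+\kappa})$. As $n\ge2$, its $L^2$ norm is $O(t^{-1-n\kappa/2}+t^{-1-\delta})$. Also $\|Y\sigma v\|\lesssim t^{-(1-\kappa)\rho_S}$. Therefore $e=(i\partial_t-H)u_{\rm a}-F(u_{\rm a})$ satisfies
$$t\|e\|+\|u_{\rm a}-u_{\rm p}\|=O(t^{-b_*+}).$$

Let $T_j\to\infty$, and let $u_j$ be the solution with $u_j(T_j)=u_{\rm a}(T_j)$. By (3) and (10), $z=u_j-u_{\rm a}$ obeys
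$$\tfrac d{dt}\|z\|^2\ge-\tfrac{2\mu}t\|z\|^2-2\|e\|\,\|z\|.$$
For $\mu<b<b_*$ and large $t\le T_j$, this gives
$$\|z(t)\|\le\int_t^{T_j}(s/t)^\mu\|e(s)\|\,ds\le C_bt^{-b},$$
uniformly in $j$. Lemma 4 and weak lower semicontinuity of the norm finish the proof. ∎

## 4. Approximate solutions for large data

From now on the hypotheses of Theorem 1 are in force, and $t$ is large.

In cases (ii) and (iii), define the flow of $B$ from infinity and its Jacobian by
$$\Xi(t,\eta)=\eta-\int_t^\infty B(s,\Xi(s,\eta))\,ds,\qquad J=\det\partial_\eta\Xi.$$
Contraction and differentiation in $\eta$ show that $\Xi(t)$ is a diffeomorphism with
$$\|\Xi-\mathrm{id}\|_{C_b^{m-1}}+\|J-1\|_{C_b^{m-2}}\lesssim t^{-\delta}.$$
Set
$$w_\sharp(t,\Xi(t,\eta))=J^{-1/2}W(\eta)\,e^{-i\nu|W(\eta)|^p\tau+i\phi},\qquad \tau=\log t-\int_t^\infty\big(J(s,\eta)^{-1/n}-1\big)\frac{ds}s.\tag{11}$$
Here $\phi=0$ in case (ii). In case (iii), $\phi(t,\eta)=\int_t^\infty V_S(s\,\Xi(s,\eta))\,ds$ for $|\eta|\ge3c$; other values of $\eta$ do not matter.

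**Proposition 6.** We have $\|u_\sharp-u_{\rm p}\|=O(t^{-b_0+})$. There is a function $u_{\rm a}$, continuous in $L^2$ and supported in $|x|\ge3ct$, such that $e=(i\partial_t-H)u_{\rm a}-F(u_{\rm a})$ satisfies
$$\int_t^{2t}\|e(s)\|\,ds+\|u_{\rm a}(t)-u_\sharp(t)\|=O(t^{-\beta+}),\qquad t^{n/2}\|u_{\rm a}-u_{\rm p}\|_\infty\to0.\tag{12}$$

*Proof.* Since $\gamma>n/2$, the function $w_{\rm p}$ is Hölder continuous with norm $O(\log t)$. Hence $\|P_Nw_{\rm p}-w_{\rm p}\|_\infty\to0$.

**Case (i).** Take $u_{\rm a}=\mathcal UP_Nw_{\rm p}$. Apply (9), together with $|Y|\lesssim t^{-\rho_S}$ on the support.

**Facts common to (ii) and (iii).** In both cases $\gamma\le m-2$. Take $N=t^{1/2}$.

In case (iii) we first check that $\phi$ is uniformly Lipschitz in $\eta$. For $|\eta|\ge3c$, the trajectory $X=s\Xi$ satisfies
$$X_s=\Psi_x(s,X),\quad |X_s|\ge2c,\quad X_{ss}=-V_L'(X)=O(1/s),\quad X_\eta=O(s),\quad X_{s\eta}=O(1).$$
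Thus $h=X_\eta/X_s$ satisfies $h=O(s)$ and $h_s=O(1)$. If $V_S\in C_c^\infty$, then
$$\partial_\eta\phi=\int_t^\infty h\,\partial_s[V_S(X)]\,ds=-hV_S(X)\big|_{s=t}-\int_t^\infty h_sV_S(X)\,ds=O(t^{1-\rho_S}).$$
This bound depends on $V_S$ only through $\|\langle x\rangle^{\rho_S}V_S\|_\infty$. The Lipschitz bound therefore extends to general $V_S$ by dominated convergence.

In both cases, applying (7) to $f=\tau^{1/p}W$ now gives $\|w_\sharp\|_{H^\gamma}=O(t^{0+})$. We also have
$$|w_\sharp\circ\Xi-w_{\rm p}|\lesssim(t^{-\delta}+t^{1-\rho_S})|W|,\qquad \|w_{\rm p}\circ\Xi-w_{\rm p}\|\lesssim t^{-\delta\min(\gamma,1)}\|w_{\rm p}\|_{H^\gamma}.$$
The second estimate follows by interpolation between $L^2$ and $H^1$. These give $\|u_\sharp-u_{\rm p}\|=O(t^{-b_0+})$. Hölder continuity also gives $\|P_Nw_\sharp-w_{\rm p}\|_\infty\to0$.

By construction, $i(\partial_t+L)w_\sharp-F(w_\sharp)/t$ equals $0$ in case (ii) and $Yw_\sharp$ in case (iii). Finally,
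$$\|[P_N,L]f\|\lesssim t^{-1}N^{-\gamma}\|f\|_{H^\gamma}\qquad(0\le\gamma\le m-2).\tag{13}$$
For the term $\operatorname{div}B$, write the commutator using $P_N-1$. For the transport term, use
$$[P_N,B\cdot\nabla]f(\xi)=\int N^n\varphi(Ny)\big(B(\xi-y)-B(\xi)\big)\cdot\nabla f(\xi-y)\,dy.$$
The case $\gamma=0$ is (6), and $\gamma=1$ is immediate. For $\gamma=2$, expand $B$ to first order and use $\int y\varphi(y)\,dy=0$. Interpolation gives (13).

**Case (ii).** Take $u_{\rm a}=\mathcal UP_Nw_\sharp$. Then (12) follows from (5), (8) and (13).

**Case (iii).** Put
$$\ell=\sqrt t,\qquad \varphi_\ell=\ell^{-1}\varphi(\cdot/\ell),\qquad V^\sharp=V_S-\varphi_\ell*V_S,\qquad u_0=\mathcal UP_Nw_\sharp.$$
The convolution formula gives
$$\|P_N(Yw_\sharp)-(P_NY)P_Nw_\sharp\|\lesssim t^{-\rho_S}N^{-\gamma}\|w_\sharp\|_{H^\gamma}.$$
Together with (8) and (13), this yields
$$(i\partial_t-H)u_0-F(u_0)=-V^\sharp u_0+O_{L^2}(t^{-1-\gamma/2+}).\tag{14}$$

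We remove the first term by a corrector. Work in $|x|\ge2ct$ and put $k=\Psi_x$. There
$$|k|\ge c,\qquad k_x=t^{-1}(1+o(1)),\qquad k_{xx}=O(t^{-2}),\qquad k_t+kk_x=-V_L'=o(t^{-1}).$$
In particular $|k_t|\gtrsim1/t$. Let $\vartheta(y)=\mathbf 1_{y>0}-\int_{-\infty}^y\varphi$, which is supported in $[-1,1]$. Define
$$K(\ell,k,y)=\frac{1-e^{-2iky}}{ik}\,\vartheta(y/\ell),\qquad g(t,x)=\int K(\ell,k(t,x),y)V_S(x-y)\,dy.$$
With $\delta_0$ the Dirac mass, differentiation gives
$$\big(ik\partial_y+\tfrac12\partial_y^2\big)K=\delta_0-\varphi_\ell-e^{-2iky}\varphi_\ell-\frac{1-e^{-2iky}}{2ik}\varphi_\ell'.$$
Uniformly for $|k|\ge c$, we have $|K|+|K_y|+\ell|K_\ell|+\ell^{-2}|K_{kk}|\lesssim1$ and
$$K_k=\tfrac{2y}ke^{-2iky}\vartheta(y/\ell)+O(1),\qquad K_{yk}=-4iye^{-2iky}\vartheta(y/\ell)+O(1).$$
All these kernels are supported in $|y|\le\ell$. Thus $|g|+|g_x|\lesssim t^{1/2-\rho_S}$.

By the chain rule, $ig_t+ikg_x+\frac12g_{xx}$ is the integral of $V_S(x-y)$ against
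$$\big(ik\partial_y+\tfrac12\partial_y^2\big)K+i\dot\ell K_\ell+\big(ik_t+ikk_x+\tfrac12k_{xx}\big)K_k+k_xK_{yk}+\tfrac12k_x^2K_{kk}.$$
Consequently
$$\big|ig_t+ikg_x+\tfrac12g_{xx}-V^\sharp\big|\lesssim|I_\varphi|+|I_{y\vartheta}|+t^{-1/2-\rho_S},\tag{15}$$
where
$$I_\psi(\ell,k,x)=\ell^{-1}\int e^{-2iky}\psi(y/\ell)V_S(x-y)\,dy.$$

These two integrals are small on average. For $|x|\ge2cT$ and $\ell\sim\sqrt T$, Plancherel's theorem gives $\int|I_\psi|^2dk\lesssim T^{-1/2}|x|^{-2\rho_S}$. The same bound holds for $\ell\partial_\ell I_\psi=-I_{(y\psi)'}$, because both choices of $\psi$ are Lipschitz. Sobolev's inequality in $\ell$ therefore gives
$$\int\sup_{\sqrt T\le\ell\le\sqrt{2T}}|I_\psi|^2\,dk\lesssim T^{-1/2}|x|^{-2\rho_S}.$$
For fixed $x$, change variables from $t$ to $k$. Since $|k_t|\gtrsim1/T$ and $|u_0|^2\lesssim1/T$, we get
$$\int_T^{2T}\|I_\psi u_0\|^2dt\lesssim T^{1/2-2\rho_S},\qquad\text{hence}\qquad \int_T^{2T}\|I_\psi u_0\|\,dt\lesssim T^{3/4-\rho_S}.\tag{16}$$

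Take $u_{\rm a}=(1+g)u_0$. By (14), up to $O_{L^2}(t^{-1-\gamma/2+})$ the error $e$ equals
$$\big(ig_t+ikg_x+\tfrac12g_{xx}-V^\sharp\big)u_0+g_x(\partial_x-ik)u_0-gV^\sharp u_0+\big[(1+g)F(u_0)-F((1+g)u_0)\big].$$
The first term is controlled by (15) and (16). The second is $O_{L^2}(t^{-\rho_S-\gamma/2+})$, because $\|(\partial_x-ik)u_0\|=t^{-1}\|\partial_\xi P_Nw_\sharp\|$. The last two are $O_{L^2}(t^{-1/2-\rho_S})$. Since $|g|\lesssim t^{1/2-\rho_S}$, this proves (12). ∎

## 5. An energy inequality with arbitrarily small growth

For $\omega\ge0$ and $\lambda\in\mathbb R$ put
$$A_\lambda(\omega)=\begin{pmatrix}0&\omega\\-\omega-\lambda&0\end{pmatrix}.$$

**Lemma 7.** Let $\Lambda,\varepsilon>0$. For $|\lambda|\le\Lambda$ there are smooth diagonal matrices $G_\lambda(\omega)\ge\frac12$ such that, uniformly in $\lambda$,
$$|\partial_\omega^j(G_\lambda-I)|\le C_j(1+\omega)^{-1-j},\qquad -\omega G_\lambda'+G_\lambda A_\lambda+A_\lambda^TG_\lambda\ge-\varepsilon G_\lambda.$$

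*Proof.* Choose $D\ge1$ with $\Lambda/D\le\varepsilon/2$, and put $\omega_*=2\Lambda+1$. Let $h=D^2$ for $\omega\le\omega_*$ and $h=1+\lambda/\omega$ for $\omega\ge2\omega_*$. In between, take a convex combination using a fixed cutoff.

For $G^0=\operatorname{diag}(h,1)$ we have
$$-\omega(G^0)'+G^0A_\lambda+A_\lambda^TG^0\ge-d\,G^0,\qquad d=\frac{|h\omega-\omega-\lambda|}{\sqrt h}+\frac{\omega|h'|}h.$$
Near zero, $d\le D\omega+\varepsilon/2$. For large $\omega$, $d\le2\Lambda/\omega$. Hence $d\le\varepsilon+\psi$ for some nonnegative $\psi\in C_c^\infty(0,\infty)$ independent of $\lambda$. Now take
$$G_\lambda=\exp\Big(\int_\omega^\infty\psi(s)\frac{ds}s\Big)G^0.\qquad∎$$

**Proposition 8.** For every $\varepsilon>0$ there are $C,T_\varepsilon$ with the following property. Let $u$ be a solution, let $v$ be either $u_{\rm a}$ or a solution, and put $z=u-v$. For $T_\varepsilon\le t\le t'$,
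$$t^\varepsilon\|z(t)\|^2\le C(t')^\varepsilon\|z(t')\|^2+C\int_t^{t'}s^\varepsilon\mathcal N(s)\,ds,\tag{17}$$
where
$$\mathcal N(s)=\begin{cases}\|e\|\,\|z\|+\|z\|^r_{L^r(|x|>2cs)}&\text{if }v=u_{\rm a},\\[2pt] \big(\|u-u_{\rm a}\|_{L^r}+\|v-u_{\rm a}\|_{L^r}\big)^p\|z\|_{L^r}^2&\text{if }v\text{ is a solution.}\end{cases}$$

*Proof.* Identify $\mathbb C$ with $\mathbb R^2$, and let $\langle\cdot,\cdot\rangle$ be the real $L^2$ inner product. The real derivative of $F$ is
$$F'(w)=\nu|w|^p+Q(w),\qquad Q(w)\zeta=\nu p|w|^{p-2}w\operatorname{Re}(\bar w\zeta),$$
which is continuous in $w$. Define $f$ by $(i\partial_t-H)z=F'(u_{\rm p})z+f$.

Put $\zeta=\mathcal U^{-1}z$, $\omega=-\Delta/(2t)$ and $\Omega=\{|\xi|>2c\}$. By the calculation in (5), on $\Omega$ we have
$$it\partial_t\zeta=\omega\zeta-itL\zeta+tY\zeta+F'(w_{\rm p})\zeta+t\,\mathcal U^{-1}f.\tag{18}$$
Fix $G_\lambda$ from Lemma 7, with $\Lambda=1+p|\nu|\|W\|_\infty^p$ and with $\varepsilon/2$ in place of $\varepsilon$. Let $\eta>0$ be a small number to be chosen. Below, constants $C$ are independent of $\eta$. Terms $o(1)$ tend to zero as $t\to\infty$ for fixed $\eta$, uniformly in $u,v$.

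*Step 1: freezing the coefficients.* The function $W$ is continuous and tends to zero at infinity. So there are finitely many real $\chi_j\in C_c^\infty(\Omega)$ such that:

- $\sum\chi_j^2\le1$, with equality where $|Q(W)|\ge\eta$;
- $Q(W)$ oscillates by at most $\eta$ on each $\operatorname{supp}\chi_j$.

Choose $\xi_j\in\operatorname{supp}\chi_j$. Write $W(\xi_j)=|W(\xi_j)|e^{i\theta_j}$ and $\lambda_j=\nu p|W(\xi_j)|^p$. Then $e^{-i\theta_j}Q(W(\xi_j))(e^{i\theta_j}\zeta)=\lambda_j\operatorname{Re}\zeta$.

Let $\Theta=(\log t)P_M(\nu|W|^p)$ with $M=t^{\delta/4}$. Since $|W|^p$ is Hölder continuous,
$$\|\Theta-\nu|W|^p\log t\|_\infty+\|t\partial_t\Theta-\nu|W|^p\|_\infty=o(1),\qquad \|\nabla^k\Theta\|_\infty\lesssim M^k\log t.$$
Put $\mu_j=\chi_je^{i(\Theta-\theta_j)}$ and $\zeta_j=\mu_j\zeta$. Equation (18) becomes
$$t\partial_t\zeta_j=A_{\lambda_j}(\omega)\zeta_j-tL\zeta_j+r_j+r_j'-it\mu_j\mathcal U^{-1}f,\tag{19}$$
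with
$$|r_j|\le\eta|\zeta_j|,\qquad \|(1+\omega)^{-1/2}r_j'\|\le o(1)\|\zeta\|.$$
Here $r_j$ is the error from freezing $Q(W)$. The term $r_j'$ collects the errors in $\Theta$, the multiplication terms $tY\mu_j\zeta$ and $t(B\cdot\nabla\mu_j)\zeta$, and
$$[\omega,\mu_j]\zeta=-t^{-1}\operatorname{div}(\zeta\nabla\mu_j)+(2t)^{-1}\zeta\Delta\mu_j.$$
Its bound holds because $t^{1-\rho_S}$, $(t^{-\delta}+t^{-1/2})\|\nabla\mu_j\|_\infty$ and $t^{-1}\|\Delta\mu_j\|_\infty$ all tend to zero.

*Step 2: the quadratic form.* Let $M_j=G_{\lambda_j}(\omega)-I$, and define
$$E=\|\zeta\|^2+\sum_j\langle M_j\zeta_j,\zeta_j\rangle=\int\Big(1-\sum_j\chi_j^2\Big)|\zeta|^2+\sum_j\langle G_{\lambda_j}(\omega)\zeta_j,\zeta_j\rangle.$$
Then $\frac12\|z\|^2\le E\le C\|z\|^2$.

The operator $M_j$ is a rescaled Fourier multiplier of order $-2$. Thus $M_j(1+\omega)$ is uniformly bounded on $L^2$. Its kernel $K_j$ satisfies $\|K_j\|_1+\||x|\nabla K_j\|_1\le C$. In particular $M_j$ is uniformly bounded on $L^r$, and (6) gives $\|t[M_j,L]\|_{L^2\to L^2}\lesssim t^{-\delta}$.

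Since $\partial_t\zeta_j\in L^1_{\rm loc}H^{-2}$, we may differentiate $\langle M_j\zeta_j,\zeta_j\rangle$ using (19). The operator $L$ is skew-symmetric, so it enters only through $[M_j,L]$. For the mass term, (3) gives
$$t\partial_t\|\zeta\|^2=\sum_j\big\langle(A_{\lambda_j}+A_{\lambda_j}^T)\zeta_j,\zeta_j\big\rangle+\big(O(\eta)+o(1)\big)\|\zeta\|^2+2t\operatorname{Im}\int f\bar z.$$
Since $t\partial_t\omega=-\omega$, the main terms in $t\partial_tE$ add up to
$$\sum_j\big\langle(-\omega G_{\lambda_j}'+G_{\lambda_j}A_{\lambda_j}+A_{\lambda_j}^TG_{\lambda_j})\zeta_j,\zeta_j\big\rangle\ge-\tfrac\varepsilon2E.$$
The terms $r_j$ contribute at most $C\eta\sum\|\zeta_j\|^2\le C\eta\|\zeta\|^2$, regardless of the number of patches. Therefore
$$\partial_tE\ge-\frac{\varepsilon/2+C\eta+o(1)}tE+2\operatorname{Im}\int f\bar z-2\sum_j\big|\langle i\mu_j\mathcal U^{-1}f,M_j\zeta_j\rangle\big|.\tag{20}$$

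*Step 3: the forcing.* Homogeneity and continuity give
$$|F'(w+w')-F'(w)|\le\eta|w|^p+C_\eta|w'|^p.$$
By (12), it follows that
$$|f|\le\frac{C\eta+o(1)}t|z|+C_\eta\big(|u-u_{\rm a}|+|v-u_{\rm a}|\big)^p|z|+|e|,$$
where the last term is absent if $v$ is a solution.

Split $f$ accordingly in (20). Estimate the first and last parts in $L^2$. Estimate the middle part in $L^{r'}$ against $\zeta_j\in L^r$; the product of these two norms is invariant under $\mathcal U$.

If $v=u_{\rm a}$, the region $|x|\le2ct$ contributes nothing. Indeed, every $\mu_j$ vanishes there, and $f=F(z)$ there, so $\operatorname{Im}(f\bar z)=0$.

Choosing $\eta$ small and then $T_\varepsilon$ large, we obtain $\partial_tE\ge-\varepsilon E/t-C_\eta\mathcal N$. Integration gives (17). ∎

## 6. A Strichartz estimate in exterior regions

Fix $R_0\ge4$ with $\operatorname{supp}V_C\subset\{|x|<R_0\}$. The next lemma adapts the cutoff argument of Staffilani and Tataru [ST]. It assumes no equation in the interior.

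**Lemma 9.** Let $R\ge R_0$, and let $I$ be a compact interval with $|I|\le4R$. Suppose $z\in C(I;L^2)$ satisfies $(i\partial_t+\frac12\Delta-V)z=f_1+f_2$ in $|x|>R$. Then, uniformly in $R$,
$$\|z\|_{L^q(I;L^r(|x|>4R))}\lesssim\|z\|_{L^\infty L^2}+\|f_1\|_{L^1L^2}+\|f_2\|_{L^{q'}(I;L^{r'}(|x|>R))}.$$

*Proof.* With $\chi$ as in Lemma 5, put $V_R=V_L(1-\chi(\cdot/R))$ and $H_R=-\frac12\Delta+V_R$. Then $|\nabla^kV_R|\lesssim R^{-k}$ for $k\le2$.

*Step 1: reduction to a homogeneous equation.* We use Fujiwara's theorem [F]. For a real smooth potential whose derivatives of order at least two are bounded, the propagator has $L^1\to L^\infty$ norm at most $C|t|^{-n/2}$ for $0<|t|\le t_0$. The constants depend only on those derivative bounds.

The rescaled potential $RV_R(\sqrt R\,\cdot)$ has uniformly bounded Hessian. It therefore differs by $O(1)$ from its convolution with $\varphi$, to which Fujiwara's theorem applies uniformly. By the $TT^*$ argument, Duhamel's formula and scaling, $H_R$ satisfies the Strichartz estimates on $I$, uniformly in $R$.

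We have $\|V_Sz\|_{L^1(I;L^2(|x|>R))}\lesssim\|z\|_{L^\infty L^2}$. Subtract from $z$ the $H_R$-Duhamel integral of $\mathbf 1_{|x|>R}(f_1+f_2+V_Sz)$. It remains to treat $y\in C(I;L^2)$ with
$$(i\partial_t-H_R)y=0\quad\text{in }|x|>R,\qquad \sup_I\|y\|\le1.$$

*Step 2: local smoothing.* Let $\psi\in C_c^\infty(2<|x|<5)$ equal $1$ near $3\le|x|\le4$, and put $\psi_R=\psi(\cdot/R)$. We claim
$$\|\psi_Ry\|_{L^2(I;H^{1/2})}\lesssim R^{1/2}.\tag{21}$$
Let $K$ be the kernel of $\langle D\rangle^{-1/2}$ multiplied by $\chi$. It differs from that kernel by a Schwartz function. The function $v=K*y$ is bounded in $H^{1/2}$. In $|x|>R+1$ it solves $(i\partial_t-H_R)v=g$, where $g=[K*,V_R]y$. By (6) and the compact support of $K$, $\|g\|_{H^1}\lesssim R^{-1}$.

Choose a smooth convex radial function $a_0$ that vanishes for $|x|\le\frac32$, has positive definite Hessian for $2\le|x|\le5$, and is affine in $|x|$ for $|x|\ge6$. With $a=Ra_0(\cdot/R)$, the Morawetz identity reads
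$$\frac d{dt}\operatorname{Im}\int\bar v\,\nabla a\cdot\nabla v=\int\nabla^2a(\nabla v,\nabla\bar v)-\int\big(\tfrac14\Delta^2a+\nabla a\cdot\nabla V_R\big)|v|^2+O(\|g\|_{H^1}\|v\|).$$
The quantity being differentiated is $O(\|v\|_{H^{1/2}}^2)=O(1)$. The last two terms are $O(1/R)$. Hence
$$\int_I\int_{2R<|x|<5R}|\nabla v|^2\lesssim R.$$
To justify this calculation, first mollify $v$. By (6), the resulting forcing obeys the same $H^1$ bound.

Finally, (6) gives
$$\|\psi_Ry\|_{H^{1/2}}\lesssim\|K*(\psi_Ry)\|_{H^1}+1\lesssim\|\psi_Rv\|_{H^1}+1,$$
which proves (21).

*Step 3: cutting off.* Apply (21) to $e^{-itH_R}f$. Duality, Step 1 and [CK] then give
$$\Big\|\int_{\inf I}^te^{-i(t-s)H_R}\psi_RG(s)\,ds\Big\|_{L^qL^r}\lesssim R^{1/2}\|G\|_{L^2H^{-1/2}}.$$
Let $\sigma_R$ be a smooth cutoff at scale $R$, equal to $0$ for $|x|\le3R$ and to $1$ for $|x|\ge4R$. Then
$$(i\partial_t-H_R)(\sigma_Ry)=\psi_RG,\qquad G=\tfrac12[\Delta,\sigma_R](\psi_Ry).$$
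By (21), $\|G\|_{L^2H^{-1/2}}\lesssim R^{-1}R^{1/2}$. Thus $\|\sigma_Ry\|_{L^qL^r}\lesssim1$. ∎

## 7. Proofs of Theorem 1 and Corollary 2

**Existence.** Let $T_j\to\infty$, let $u_j$ be the solution with $u_j(T_j)=u_{\rm a}(T_j)$, and put $z=u_j-u_{\rm a}$. Then
$$|(i\partial_t-H)z|\lesssim t^{-1}|z|+|e|+|z|^{1+p}.\tag{22}$$
Fix $b\in(n/4,\beta)$, so that $bp>\frac12$. Suppose that $t$ is large and
$$\|z(s)\|\le s^{-b}\qquad(t\le s\le T_j).\tag{23}$$
We shall improve this bound, with constants independent of $j$.

For $t\le T\le T_j$, let $I=[T,2T]\cap[t,T_j]$ and
$$S(R)=\sup\big\{\|z\|_{L^q(I';L^r(|x|>R))}:\ I'\subset I\text{ an interval},\ |I'|\le R\big\}.$$
The first two terms on the right of (22) have $L^1(I;L^2)$ norm $O(T^{-b})$. On intervals of length at most $R_0$, estimates (2) and (4) and a continuity argument give $S(R_0)\le CT^{-b}$. For $R\ge R_0$, Lemma 9 and (4) give
$$S(4R)\le CT^{-b}+CR^{1/2}S(R)^{1+p}.$$
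Since $T^{1/2-bp}\to0$, induction yields $S(R)\le2CT^{-b}$ for all $R=4^kR_0\le2cT$.

Take the largest such $R$, and cover $I$ by boundedly many intervals of length $R$. This gives
$$\|z\|_{L^q(I;L^r(|x|>2cT))}\lesssim T^{-b}.$$
By (12) and Hölder's inequality, for some $\sigma>0$,
$$\int_I\mathcal N\lesssim T^{-b}\int_T^{2T}\|e\|\,ds+T^{1/2-br}\lesssim T^{-2b-\sigma}.$$
Apply (17) with $\varepsilon=b$ and $t'=T_j$, and sum over $T=2^kt$. We obtain $\|z(t)\|^2\le Ct^{-2b-\sigma}$.

For $t\ge T(b)$ this strictly improves (23). By continuity, (23) holds on all of $[T(b),T_j]$, with $T(b)$ independent of $j$.

The sequence $u_j$ does not depend on $b$. Lemma 4 therefore gives a single solution with $\|u-u_{\rm a}\|=O(t^{-\beta+})$. Since $b_0\le\beta$, Proposition 6 proves (a).

**Uniqueness.** Assume (S$_\theta$), and put $\sigma=bp-\frac{1+\theta}2>0$. Let $u,v$ be solutions with
$$\|u-u_{\rm a}\|+\|v-u_{\rm a}\|\le C_0s^{-b}\qquad\text{on }[T_*,t'],$$
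where $T_*$ is large depending on $C_0$. Work on $I=[T,2T]\cap[T_*,t']$ with $T\ge T_*$, and let $A=T^{\theta/q}$. Note that
$$A^2T^{1/2}(AT^{-b})^p=T^{-\sigma}.$$
Hence (2), (4), (22) and a continuity argument give
$$\|u-u_{\rm a}\|_{L^q(I;L^r)}+\|v-u_{\rm a}\|_{L^q(I;L^r)}\lesssim AT^{-b}.\tag{24}$$
The same estimates applied to $d=u-v$ give $\|d\|_{L^q(I;L^r)}\lesssim A\sup_I\|d\|$. Therefore $\int_I\mathcal N\lesssim T^{-\sigma}\sup_I\|d\|^2$.

By (17) with $\varepsilon=b$, the quantity $D=\sup_{[T_*,t']}s^b\|d(s)\|^2$ satisfies $D\le C(t')^{-b}+CT_*^{-\sigma}D$. For large $T_*$ we conclude that
$$D\le2C(t')^{-b}.\tag{25}$$
If the hypothesis holds for all $t'$, letting $t'\to\infty$ gives $u=v$. By (12), this proves (b). ∎

**Proof of Corollary 2.** In [KM1] one has $\gamma\ge1$, $\operatorname{supp}W\subset\{|\xi|\ge c_0\}$ and
$$\tfrac n4<b<\min\{\gamma/2,\rho_L,\rho_S-1,1\}.$$
If $\gamma=2$, decrease it slightly. By [KM1, Proposition 3.1 and its proof], the phase used there is a $(\delta,0,c_0/4)$-phase with $m=2$, for every $\delta<\min(\rho_L,1)$. We are therefore in case (i), with $\theta=0$ and $b<\beta$.

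The singular part in [KM1] is compactly supported and form-compact, but need not lie in $L^a$. We used the $L^a$ assumption only for the local Strichartz estimates, which [KM1] assumes, and for Lemma 4. That lemma is unnecessary here. Indeed, (25) applied to $u_j,u_k$ with $t'=\min(T_j,T_k)$ shows that $u_j(T_*)$ is Cauchy in $L^2$. This gives existence and uniqueness.

Let $(\tilde q,\tilde r)$ be admissible. By (22), (24) and the global Strichartz estimates, $u-u_{\rm a}$ has $L^{\tilde q}([T,2T];L^{\tilde r})$ norm $O(T^{-b})$. Since $N=t^{1/2}$ and $\gamma>n/2$, Bernstein's inequality gives
$$\|u_{\rm a}-u_{\rm p}\|_{L^{\tilde r}}\lesssim t^{-2/\tilde q}N^{2/\tilde q-\gamma}\|w_{\rm p}\|_{H^\gamma}=O(t^{-1/\tilde q-\gamma/2+}).$$
Dyadic summation yields $\|u-u_{\rm p}\|_{L^{\tilde q}([t,\infty);L^{\tilde r})}\lesssim t^{-b}$. ∎
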